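# Acceleration survives inexact gradients: $\Theta(\log\log\kappa)$ bits of precision are necessary and sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study smooth strongly convex minimization with condition number $\kappa$ when every gradient has a worst-case relative error $\alpha$. The accelerated complexity $O(\sqrt\kappa\log(1/\varepsilon))$ was known only for $\alpha=O(\kappa^{-1/4})$. We attain it with a randomized method for $\alpha\le c/\log^5\kappa$, and show that no algorithm attains it for $\alpha\gg1/\log\kappa$. For every fixed $\alpha<1$, we give a deterministic method that is polynomially faster than gradient descent. For quadratics we determine the exact optimal rate. For additive white noise, we extend the speed–noise uncertainty principle of Mohammadi, Razaviyayn and Jovanović from two-step methods to all linear methods.

## 1. Introduction

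Is acceleration inherently fragile? Mohammadi, Razaviyayn and Jovanović [1] proved a tradeoff between settling time and noise amplification for two-step momentum methods with constant parameters. They asked what happens with longer memory, time-varying parameters and multiplicative disturbances. We treat general methods, both for their additive gradient noise and for worst-case multiplicative errors. The white-noise tradeoff is universal. Under multiplicative errors, acceleration is far more robust than was known.

Let $f:\mathbb R^n\to\mathbb R$ be $L$-smooth and $m$-strongly convex, with minimizer $x^*$, minimum $f^*$ and $\kappa=L/m$. As in [3, 6, 8], an **$\alpha$-oracle** is a (Borel) map $\tilde\nabla f$ with
$$\|\tilde\nabla f(x)-\nabla f(x)\|\le\alpha\|\nabla f(x)\|\qquad\text{for all }x .$$
The error may be biased, and repeated queries do not reduce it. Algorithms know $m,L,\alpha$, use exact arithmetic, and see $f$ only through the oracle.

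### Previous results

Lessard, Recht and Packard [4] observed numerically that Nesterov's method is not robust to such errors. Gannot [5] proved acceleration for $\alpha=O(\kappa^{-1/2})$.

The best known upper bound is due to Vasin, Tyurin and Gasnikov [6] and to Tyurin et al. [7]. For $\alpha$ bounded away from 1, it is $O(\sqrt\kappa+\alpha^2\kappa)$ oracle calls, times the logarithm of the required accuracy. This gives acceleration for $\alpha=O(\kappa^{-1/4})$, and the order of gradient descent for fixed $\alpha$.

Vasin and Gasnikov [8] proved a lower bound of order $\kappa^{\nu}$ for linear-span methods, where
$$\nu=\frac{\pi}{2(\pi-\arcsin\alpha)}=\frac{\pi}{\pi+2\arccos\alpha}.$$
It excludes acceleration when $\alpha\log\kappa\to\infty$. They leave open the gap between $\kappa^{-1/4}$ and $1/\log\kappa$, and the sharpness of their bound, even for quadratics.

### New results

**Theorem 1 (full acceleration).** There is an absolute constant $c>0$ such that the following holds.

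(a) If $\alpha\le c/\log^5(2\kappa)$ and $0<\varepsilon\le1/2$, a randomized algorithm finds $x$ with $\mathbb Ef(x)-f^*\le\varepsilon(f(x_0)-f^*)$, using $O(\sqrt\kappa\log(1/\varepsilon))$ oracle calls in expectation.

(b) If $f$ is only convex and $L$-smooth, with a minimizer $x^*$, and $\alpha\le c/\log^5(2N)$, a randomized algorithm attains $\mathbb Ef(x)-f^*\le L\|x_0-x^*\|^2/N^2$ with $O(N)$ expected calls.

The implied constants are absolute.

**Theorem 2 (a polynomial speedup at every error level).** Let $0\le\alpha<1$ and $0<d<\arccos(\alpha)/\pi$. The deterministic linear method (8) below satisfies
$$\|x_k-x^*\|\le C\kappa^{3/2}\exp\!\big(-c\,k\,\kappa^{-1/(1+d)}\big)\|x_0-x^*\|,$$
where $c,C>0$ depend only on $\alpha$ and $d$.

For example, with 50% error the exponent of $\kappa$ in the complexity drops from 1 to any number above $3/4$.

For the next result let $0<\alpha<1$ and define the compact convex set
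$$K=\bigcup_{\lambda\in[m,L]}\{\zeta\in\mathbb C:|\zeta-\lambda|\le\alpha\lambda\}.$$
Let $G$ be the Green function of its complement in the Riemann sphere, and put $\rho_*=e^{-G(0,\infty)}$.

**Theorem 3 (the exact rate on quadratics).** Consider quadratics with Hessian spectrum in $[m,L]$.

(a) A deterministic linear method achieves $\|x_k-x^*\|\le C\rho^k\|x_0-x^*\|$ for every $\rho\in(\rho_*,1)$, with $C=C(\rho,\alpha,\kappa)$.

(b) For every randomized algorithm making at most $N$ calls, there are a quadratic in sufficiently high dimension and an $\alpha$-oracle such that the output satisfies $\|x_N-x^*\|\ge\frac12\rho_*^N\|x_0-x^*\|>0$ with probability at least $0.9$.

(c) $\dfrac{\kappa^\nu-1}{\kappa^\nu+1}\le\rho_*\le\exp\!\Big(-\dfrac{1-\alpha}{36}\,\kappa^{-\nu}\Big)$.

So the exponent in [8] is sharp on quadratics.

**Corollary.** Let $\kappa\ge4$. If some algorithm meets the guarantee of Theorem 1(a) with $C\sqrt\kappa\log(1/\varepsilon)$ expected calls in every dimension, then $\alpha\le2\pi\log(24C)/\log\kappa$. Hence the number $\log_2(1/\alpha)$ of correct bits needed for acceleration lies between
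$$\log_2\log\kappa-O(1)\qquad\text{and}\qquad 5\log_2\log\kappa+O(1).$$

Finally, we return to the gradient noise model of [1]. A *linear method* is any recursion
$$y_k=y_0-\sum_{j<k}H_{kj}\big(\nabla f(y_j)+\sigma w_j\big)$$
with real coefficients fixed in advance. Here $w_j$ is zero-mean white noise with identity covariance. Memory and time variation are unrestricted.

**Theorem 4 (universal uncertainty principle).** Let $\kappa\ge3$ and $\rho=1-1/T_s\in(0,1)$. Suppose that, without noise, $\|y_k-x^*\|\le(\rho+o(1))^k\|y_0-x^*\|$ uniformly over quadratics with spectrum in $[m,L]$. Then on any such quadratic having the eigenvalue $m$ with multiplicity $r$,
$$T_s\cdot\liminf_{N\to\infty}\frac1N\sum_{k\le N}\mathbb E\|y_k-x^*\|^2\ \ge\ \frac{r\,\sigma^2\kappa^2}{8L^2}.$$

For the iterates of two-step methods, [1] proves the corresponding bound with 4 in place of 8. As in [2], we measure variance at the query points. This is necessary for general methods, because averaging the output lowers its variance without changing $\rho$.

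Theorems 2 and 3(a) also hold when the errors depend on the whole history. Theorem 1 uses the fact that the oracle is a fixed map. Its constants are large and have not been optimized. Notation below is local to each section.

## 2. Proof of Theorem 1

An accelerated method relies on averages of gradients over long blocks of steps. The gradients in a block may cancel while their errors do not, so the average can have a large relative error.

We repair this by *auditing* the block. We find one point whose gradient is close to the block average, and replace the averaged tangent plane by the tangent plane at that point. The oracle measures the new slope with relative error $\alpha$ again. This is in the spirit of the Brøndsted–Rockafellar theorem [9].

An audit costs more than the block itself. So we perform it with a small probability $q$ and weight its correction by $1/q$, as in multilevel debiasing [10]. An audit strong enough to pay for the added variance has cost proportional to $q^{-1/2}$. Its expected cost is therefore proportional to $\sqrt q$.

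### 2.1 Parameters and plan

Scale so that $L=1$, and assume for now only that $f$ is convex and 1-smooth. Fix an integer $J\ge J_0$ and put
$$t=\frac1J,\qquad W=11000J,\qquad q=\frac1{8W^2J^5},\qquad\beta=\frac{\sqrt{tq}}{64},\qquad\alpha=\frac{c_0\beta}{J}.$$
Here $c_0\le1$ is a sufficiently small absolute constant. Then $J_0\ge16$ is chosen so that $\alpha\ge2^{-J}$ for all $J\ge J_0$. Thus $\alpha$ is a constant multiple of $J^{-5}$, and any more accurate oracle is also an $\alpha$-oracle. The constants $C_0,C_1,\dots$ are absolute and do not depend on $c_0$ or $J_0$.

**Proposition 5.** For $6400\le s\le3^J$ there is a randomized procedure $\mathrm{Prox}(s,y)$ that, for every $y$, makes at most $W\sqrt s$ expected calls and returns $p$ with
$$\mathbb E\|\nabla f(p)+(p-y)/s\|^2\le\beta^2\,\mathbb E\|\nabla f(p)\|^2.\tag{1}$$

We argue by induction on $\lfloor\log_2s\rfloor$. Blocks are built from Prox (§2.2), epochs from blocks (§2.3), and $\mathrm{Prox}(s,\cdot)$ from epochs (§2.4). The construction of $\mathrm{Prox}(s,\cdot)$ uses Prox only at parameters in $[6400,s/2]$, which is empty in the base case. The same induction shows that all random vectors below have $L^2$ norms growing at most linearly in the inputs, so all expectations are finite.

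### 2.2 Audited blocks

Fix a *tilt* $b\in\mathbb R^n$. Write $f_b=f-\langle b,\cdot\rangle$ and $\tilde\nabla f_b=\tilde\nabla f-b$. A *cut* is an affine function $\ell\le f_b$. Define
$$\eta_0=\tfrac14,\qquad\gamma_i=(1-4t)\eta_i,\qquad\eta_{i+1}=4\gamma_i,\qquad\sigma_i=\frac{32\eta_i}{tq}.$$
Then $3\eta_i\le\eta_{i+1}\le4\eta_i$. Since $(1-4/J)^J\ge1/100$, we have $4^i/400\le\eta_i\le4^i/4$ for $i\le J$.

A call $\mathrm{Block}_i(x,v)$ returns a pair $(x^+,\hat g)$. It also has an *audit value* $h$, computed only on demand, and a cut $\ell$ with slope $g$, used only in the analysis.

**Level 0.** Set $\hat g=h=\tilde\nabla f_b(x+v)$ and $x^+=x+v-\hat g$. Let $\ell$ be the tangent of $f_b$ at $x+v$.

**Level $i+1$.** Subscripts 1 and 2 refer to the two subcalls, and bars denote their averages, such as $\bar h=(h_1+h_2)/2$.

1. Compute $(x_1,\hat g_1)=\mathrm{Block}_i\big(x,\ v/(2-t)\big)$.
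2. Compute $(x^+,\hat g_2)=\mathrm{Block}_i\big(x_1,\ \tfrac12v-\tfrac t2(x_1-x)-2\gamma_i\hat g_1\big)$.
3. Define $h$ and $\ell$, without evaluating them yet. Let $H=\max(\|h_1\|,\|h_2\|)$.
   - If $H\le\|b\|$, let $h=\bar h$ and $\ell=\bar\ell$.
   - Otherwise let $z=x+v/t$ and $p=\mathrm{Prox}(\sigma_i,\ z+\sigma_i(\bar h+b))$. Let $h=\tilde\nabla f_b(p)$, and let $\ell$ be the tangent of $f_b$ at $p$.
4. Draw $\xi\sim\mathrm{Bernoulli}(q)$ and set $\hat g=\frac12(\hat g_1+\hat g_2)+\frac\xi q(h-\bar h)$.

Each call has its own independent coin $\xi$ and its own independent seed for Prox. Step 3 is evaluated at most once, and only if the coin of this call or of an ancestor equals 1. Because the oracle is a fixed map, the result does not depend on when it is evaluated. When analyzing accuracy, we may therefore regard every $h$ as computed in step 3.

Put
$$w=\hat g-h,\qquad d=x^+-x-v,\qquad\omega=\alpha^2\|b\|^2/t,$$
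$$R=f_b(x)-f_b(x^+)+\langle g,v\rangle-t\big(f_b(x)-\ell(x)\big).$$

**Lemma 6.** Let $i\le J$, and suppose Proposition 5 holds at $\sigma_0,\dots,\sigma_{i-1}$. For all inputs, $\mathrm{Block}_i$ makes at most $40\sqrt{\eta_i}$ expected calls and satisfies
$$\|h-g\|\le3\alpha\max(\|h\|,\|b\|),\qquad\mathbb Ew=0,\tag{2}$$
$$\mathbb ER\ \ge\ \eta_i\,\mathbb E\big(\|\hat g\|^2+\|w\|^2\big)+\frac t{4\eta_i}\mathbb E\|d\|^2-9\eta_i\omega.\tag{3}$$
For $i=0$ this also holds with $t$ replaced by $1/16$ throughout.

*Proof.* **Cost.** There are $2^i$ calls at level 0, and $2^{i-j-1}$ at level $j+1$. A call at level $j+1$ evaluates step 3 only if one of at most $J$ coins equals 1. These coins are independent of the input and seed of its Prox call. That Prox call and the following query cost at most $2W\sqrt{\sigma_j}$ in expectation. Since $\sigma_j\le8J4^j/q$, the expected total is at most
$$2^i+\sum_{j<i}2^{i-j-1}\cdot Jq\cdot2W\sqrt{\sigma_j}\le2^i\big(1+W\sqrt{8qJ^5}\big)=2^{i+1}\le40\sqrt{\eta_i}.$$

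**Proof of (2).** If $\ell$ is chosen as a tangent, then $\|h-g\|\le\alpha\|g+b\|\le\frac\alpha{1-\alpha}\|h+b\|$, which suffices. Otherwise $H\le\|b\|$, and induction gives $\|\bar h-\bar g\|\le3\alpha\|b\|$.

At level 0 we have $w=0$. At higher levels, with $\Delta=h-\bar h$,
$$w=\tfrac12w_1+\tfrac12w_2+(\xi/q-1)\Delta .$$
The three terms are successive martingale differences. Hence $\mathbb Ew=0$, and
$$\mathbb E\big(\|\hat g\|^2+\|w\|^2\big)\le\tfrac14\mathbb E\big(\|\hat g_1+\hat g_2\|^2+\|w_1\|^2+\|w_2\|^2\big)+\tfrac2q\mathbb E\|\Delta\|^2.\tag{4}$$

**Proof of (3) at level 0.** Here $d=-h$. By $f_b(x)\ge\ell(x)$, smoothness and (2),
$$R\ge f_b(x+v)-f_b(x^+)\ge\langle g,h\rangle-\tfrac12\|h\|^2\ge(\tfrac12-3\alpha-t)\|h\|^2-\tfrac94\omega .$$
This implies (3) for every $t\in(0,1/16]$, since $2t+3\alpha\le1/4$.

**From level $i$ to level $i+1$.** Write $\eta,\gamma,\sigma$ for $\eta_i,\gamma_i,\sigma_i$, and put
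$$S=\mathbb E\sum_{j=1,2}\big(\|\hat g_j\|^2+\|w_j\|^2\big).$$
Since $\|h_j\|^2\le2(\|\hat g_j\|^2+\|w_j\|^2)$, we have $\mathbb EH^2\le2S$.

*Merging the subcalls.* Let $\bar R$ be $R$ with $\bar\ell,\bar g$ in place of $\ell,g$. Let $D_1=f_b(x)-\ell_1(x)\ge0$ and $D_2=f_b(x_1)-\ell_2(x_1)\ge0$. Substituting
$$f_b(x)-\ell_2(x)=f_b(x)-f_b(x_1)+D_2+\langle g_2,x_1-x\rangle$$
gives the identity
$$\bar R=(1-\tfrac t2)R_1+R_2+2\gamma\langle g_2,\hat g_1\rangle+\tfrac t2(1-t)D_1+\tfrac t2D_2 .$$
We have $\mathbb E\langle w_2,\hat g_1\rangle=0$. Also, by (2),
$$2\,\mathbb E|\langle g_2-h_2,\hat g_1\rangle|\le6\alpha\,\mathbb E\big[(\|h_2\|+\|b\|)\|\hat g_1\|\big]\le(6\alpha+t)S+9\omega .$$
Since $6\alpha\le t/2$, the induction hypothesis gives
$$\mathbb E\bar R\ge(1-2t)\eta S+2\gamma\,\mathbb E\langle\hat g_1,\hat g_2\rangle+\frac t{4\eta}\mathbb E\big[(1-\tfrac t2)\|d_1\|^2+\|d_2\|^2\big]-27\eta\omega.\tag{5}$$

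*Displacement.* Steps 1 and 2 give $d=(1-\frac t2)d_1+d_2-2\gamma\hat g_1$. Using $\eta_{i+1}\ge3\eta$,
$$\frac t{4\eta_{i+1}}\mathbb E\|d\|^2\le\frac t{4\eta}\mathbb E\big[(1-\tfrac t2)\|d_1\|^2+\|d_2\|^2\big]+t\eta S.\tag{6}$$

*The audit.* If $H\le\|b\|$, then $R=\bar R$ and $\Delta=0$. Suppose $H>\|b\|$. Put
$$e=h-g,\qquad\bar e=\bar h-\bar g,\qquad r=g-\bar h+(p-z)/\sigma .$$
The vector $r$ is the residual in (1). Since $\ell(p)=f_b(p)\ge\bar\ell(p)$,
$$R-\bar R=t\big(\ell(z)-\bar\ell(z)\big)\ge t\langle g-\bar g,z-p\rangle=t\sigma\langle\Delta+\bar e-e,\ \Delta-e-r\rangle .$$
The identity $2\langle\Delta+a,\Delta+a'\rangle=\|\Delta\|^2+\|\Delta+a+a'\|^2-\|a\|^2-\|a'\|^2$ now yields
$$R-\bar R\ge t\sigma\big(\tfrac12\|\Delta\|^2-\|\bar e\|^2-2\|e\|^2-\|r\|^2\big).$$
Here $\|\bar e\|\le3\beta H$ and $\|e\|\le\beta\|\nabla f(p)\|$, while
$$\|\nabla f(p)\|\le\tfrac32\|h+b\|\le\tfrac32(\|\Delta\|+2H).$$
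Let $\mathbb E'$ denote expectation over the seed of this Prox call. By (1),
$$\mathbb E'\big(\|\bar e\|^2+2\|e\|^2+\|r\|^2\big)\le63\beta^2H^2+14\beta^2\,\mathbb E'\|\Delta\|^2 .$$
Now use $14\beta^2\le\frac14$, $t\sigma=32\eta/q$ and $\beta^2=tq/4096$. Combining the two cases,
$$\mathbb E(R-\bar R)\ge\frac{8\eta}q\,\mathbb E\|\Delta\|^2-t\eta S.\tag{7}$$

Together, (5), (6) and (7) give
$$\mathbb ER\ge\gamma\Big(S+2\,\mathbb E\langle\hat g_1,\hat g_2\rangle+\frac8q\mathbb E\|\Delta\|^2\Big)+\frac t{4\eta_{i+1}}\mathbb E\|d\|^2-9\eta_{i+1}\omega .$$
By (4), the first term is at least $4\gamma\,\mathbb E(\|\hat g\|^2+\|w\|^2)$. Since $4\gamma=\eta_{i+1}$, this proves (3). ∎

### 2.3 Epochs

**Lemma 7.** Let $6400\le s\le3^J$, and suppose Proposition 5 holds on $[6400,s/2]$. Let $F=f+\frac\lambda2\|\cdot-y\|^2$ with $0\le\lambda\le1/s$. Assume $F$ is $(1/s)$-strongly convex, with minimizer $u$ and minimum $F^*$. From any $x_0$, one *epoch* of at most $800\sqrt s$ expected calls produces $x$ with
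$$\mathbb EF(x)-F^*\le\tfrac12\big(F(x_0)-F^*\big)+C_1\alpha^2s\,\|\nabla f(u)\|^2 .$$

*Proof.* Let $i$ be the largest index with $\eta_i\le qs/(22J)$, or $i=0$ if there is none. Then $i\le J$ and $6400\le\sigma_j\le s/2$ for all $j<i$, so Lemma 6 applies. If $i=0$, use that lemma with $t=1/16$.

Put $\eta=\eta_i$ and $\tau=\frac15\sqrt{\eta/s}$. In both cases
$$50\tau\le t,\qquad\tau\ge\tfrac1{10}\sqrt{q/(22J)}\ge\beta\ge72\alpha^2 .$$
Let $T=\lceil3/\tau\rceil$, $A_k=s(1-\tau)^{-k}$ and $a_k=\tau A_{k+1}$. Then $A_T\le25s$, so $a_k^2\le A_{k+1}\eta$ for $k<T$.

Start from $z_0=x_0$. For $k<T$, use the tilt $b=\lambda(y-z_k)$ and set
$$(x_{k+1},\hat g)=\mathrm{Block}_i\big(x_k,\tau(z_k-x_k)\big),\qquad z_{k+1}=z_k-a_k\hat g .$$
Return $x_T$. The expected cost is at most $(4/\tau)\cdot40\sqrt\eta=800\sqrt s$.

Because $\tau\le t$, the definition of $R$ gives
$$f_b(x_{k+1})\le(1-\tau)f_b(x_k)+\tau\ell(z_k)-R .$$
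Moreover, $\ell(z_k)\le f_b(u)+\langle g,z_k-u\rangle$ and $F=f_b+\frac\lambda2\|\cdot-z_k\|^2+\text{const}$. Since $x_{k+1}-z_k=(1-\tau)(x_k-z_k)+d$, convexity gives
$$\|x_{k+1}-z_k\|^2\le(1-\tau)\|x_k-z_k\|^2+\|d\|^2/\tau .$$
Therefore
$$F(x_{k+1})-F^*\le(1-\tau)\big(F(x_k)-F^*\big)+\tau\langle g,z_k-u\rangle+\frac\lambda{2\tau}\|d\|^2-R .$$

Let $\Phi_k=A_k(F(x_k)-F^*)+\frac12\|z_k-u\|^2$. The condition $50\tau\le t$ gives $\lambda/(2\tau)\le t/(4\eta)$. So, conditionally on the past, Lemma 6 yields
$$\mathbb E\Phi_{k+1}\le\Phi_k+a_k\mathbb E\langle g-h,z_k-u\rangle-\frac{a_k^2}2\mathbb E\big(\|\hat g\|^2+\|w\|^2\big)+\frac{9A_{k+1}\eta}t\alpha^2\|b\|^2 .$$
By (2),
$$a_k\langle g-h,z_k-u\rangle\le\frac\tau8\|z_k-u\|^2+\frac{18a_k^2\alpha^2}\tau\big(2\|\hat g\|^2+2\|w\|^2+\|b\|^2\big).$$
The terms in $\hat g$ and $w$ are absorbed because $72\alpha^2\le\tau$. Since $\eta/t\le\tau s/2$, the terms in $b$ total at most $C_0\tau\alpha^2s^2\|b\|^2$.

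Finally, $b=\nabla f(u)+\lambda(u-z_k)$. If $c_0$ is small enough that $2C_0\alpha^2\le1/8$, then
$$\mathbb E\Phi_{k+1}\le(1+\tau/2)\Phi_k+2C_0\tau\alpha^2s^2\|\nabla f(u)\|^2 .$$
Dividing by $A_{k+1}$ and taking full expectations,
$$\frac{\mathbb E\Phi_{k+1}}{A_{k+1}}\le\Big(1-\frac\tau2\Big)\frac{\mathbb E\Phi_k}{A_k}+2C_0\tau\alpha^2s\|\nabla f(u)\|^2 .$$
Strong convexity gives $\Phi_0/A_0\le2(F(x_0)-F^*)$, and $(1-\tau/2)^T\le1/4$. The lemma follows with $C_1=4C_0$. ∎

### 2.4 Closing the induction

We now construct $\mathrm{Prox}(s,y)$. To turn a small function gap into a small gradient residual, we use recursive regularization, an idea from [11].

Put $s_j=2^{-j}s$ and $y_0=y$. At stage $j$, let $p_j$ minimize $F_j=f+\frac1{2s_j}\|\cdot-y_j\|^2$, and let $g_j=\nabla f(p_j)=(y_j-p_j)/s_j$. Run $4J$ epochs on $F_j$, starting at $y_j$, to obtain $x_j$. If $s_j<12800$, return $p=x_j$. Otherwise continue with $y_{j+1}=(x_j+y_j)/2$.

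There are at most $2J$ stages. The expected cost is at most $3200J\sum_j\sqrt{s_j}\le W\sqrt s$.

The initial gap at stage $j$ is at most $s_j^2\|g_j\|^2$, and $2^{-4J}s_j\le\alpha^2$. Write $\|X\|_{L^2}=(\mathbb E\|X\|^2)^{1/2}$. Lemma 7 and strong convexity give
$$\|x_j-p_j\|_{L^2}\le C_2\alpha s_j\|g_j\|_{L^2}.$$

The exact proximal map with parameter $s_{j+1}$ sends $(p_j+y_j)/2=p_j+s_{j+1}g_j$ to $p_j$. It also sends $y_{j+1}$ to $p_{j+1}$. Both this map and the identity minus this map are nonexpansive. Hence
$$\|p_{j+1}-p_j\|\le\tfrac12\|x_j-p_j\|,\qquad\|g_{j+1}-g_j\|\le\|x_j-p_j\|/s_j .$$
For small $c_0$ it follows that $\|g_j\|_{L^2}\le(1+C_2\alpha)^{2J}\|g_0\|\le2\|g_0\|$.

At the last stage, $\|\nabla f(p)-g_j\|\le\|x_j-p_j\|$ and $s_j<12800$. Summing over the stages gives
$$\|\nabla f(p)-g_0\|_{L^2}+\|p-p_0\|_{L^2}/s\le C_3J\alpha\|g_0\|=C_3c_0\beta\|g_0\| .$$
The left side bounds the $L^2$ norm of the residual in (1). If $C_3c_0\le1/2$, the same inequality gives $\|g_0\|\le2\|\nabla f(p)\|_{L^2}$, and (1) follows. This proves Proposition 5, so Lemma 7 holds for all $6400\le s\le3^J$. ∎

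### 2.5 Conclusion

For (a), take $s=\max(\kappa,6400)$, $J=\max(J_0,\lceil\log_3s\rceil)$ and $\lambda=0$. Then $\nabla f(u)=0$, so each epoch halves the expected gap. Run $\lceil\log_2(1/\varepsilon)\rceil$ epochs. Since $J=O(\log2\kappa)$, the condition $\alpha\le c/\log^5(2\kappa)$ suffices.

For (b), let $D=\|x_0-x^*\|$ and $F_s=f+\frac1{2s}\|\cdot-x_0\|^2$. Then $f^*\le F_s^*\le f^*+D^2/(2s)$. The minimizer $u$ of $F_s$ satisfies $\|u-x_0\|\le D$, so $s\|\nabla f(u)\|^2\le D^2/s$.

We maintain $\mathbb EF_s(x)-f^*\le D^2/s$ while doubling $s$. A constant number of epochs establishes this at $s=6400$. If it holds at $s$, the expected gap for $F_{2s}$ is at most $D^2/s$. For small $c_0$, three epochs reduce that gap to $D^2/(4s)$, which gives the bound at $2s$. Stop when $s\ge N^2$. The costs form a geometric series with sum $O(N)$, and $J=O(\log2N)$ suffices. ∎

## 3. Proof of Theorem 2

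Let $L=1$. Choose $\alpha'\in(\alpha,\cos\pi d)$ and put
$$\delta=\cos\pi d-\alpha',\qquad\gamma=\delta/8,\qquad m'=(1-\alpha/\alpha')m .$$
Define $\rho\in(0,1)$ by $(1-\rho^2)^{1+d}=\gamma m'$. Then $\rho^2\ge1/2$. Let $(c_j)$ be the negative binomial distribution with generating function
$$\sum_{j\ge0}c_jz^j=\Big(\frac{1-\rho^2}{1-\rho^2z}\Big)^{1+d}.$$
The method is
$$x_{k+1}=x_0+\sum_{j=0}^kc_{k-j}\Big(x_j-x_0-\frac{\tilde\nabla f(x_j)}{m'}\Big).\tag{8}$$
The choice $d=0$ would give gradient descent, and $d=1$ a two-step momentum method. We analyze the fractional case with a noncausal Zames–Falb multiplier [12], exponentially weighted as in [13], and a homotopy argument [14].

**Reduction.** Translate so that $x^*=0$. The function $\varphi=f-f^*-\frac{m'}2\|\cdot\|^2$ is convex and 1-smooth, with minimum $\varphi(0)=0$. Put $p_k=\nabla\varphi(x_k)$ and $v_k=\tilde\nabla f(x_k)-m'x_k$. Since $\|\nabla f(x)\|\ge m\|x\|$, we have $\|p_k\|\ge(\alpha/\alpha')\|\nabla f(x_k)\|$. Thus $v_k=(I+E_k)p_k$ for some matrices with $\|E_k\|\le\alpha'$. Fix these matrices.

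Capital letters denote weighted sequences, such as $X_k=\rho^{-k}x_k$, extended by zero to $k<0$. Let $z$ act as the right shift on $\ell^2(\mathbb Z)$. Then (8) becomes
$$X=Y-\theta\,\Gamma V,\qquad\Gamma=z(1-\rho z)^{-1-d},\tag{9}$$
with $\theta=\gamma/\rho$ and $Y_k=\rho^{-k}\big(\sum_{j\ge k}c_j\big)x_0$. Evaluating the generating function at $\rho^{-3/2}$ gives $\sum_{j\ge k}c_j\le8\rho^{3k/2}$. Hence $\|Y\|\le8\|x_0\|/\sqrt{1-\rho}$.

We now study (9) for every $\theta\in[0,\gamma/\rho]$ and every $Y\in\ell^2$ supported on $k\ge0$, with $v_k=(I+E_k)\nabla\varphi(x_k)$. It has a unique solution because $\Gamma$ is strictly causal.

**The multiplier.** Write $(1-w)^d=1-\sum_{n\ge1}b_nw^n$. The $b_n$ are positive, decreasing and summable. Therefore
$$M=(1-\rho z)(1-\rho z^{-1})^d=\mu_0-\sum_{n\ne0}\mu_nz^n$$
has $\mu_1=\rho$, $\mu_n=0$ for $n>1$, and $\mu_{-n}=\rho^n(b_n-\rho^2b_{n+1})\ge0$ for $n\ge1$. The series converges absolutely and vanishes at $z=\rho$ and at $z=1/\rho$, so
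$$\mu_0=\sum_{n\ne0}\mu_n\rho^n=\sum_{n\ne0}\mu_n\rho^{-n}.\tag{10}$$

Suppose $X\in\ell^2$. Put $u_k=x_k-p_k$ and $\psi_k=\varphi(x_k)-\frac12\|p_k\|^2$. The standard inequality for smooth convex functions,
$$\varphi(x_j)\ge\varphi(x_k)+\langle p_k,x_j-x_k\rangle+\tfrac12\|p_j-p_k\|^2,$$
is equivalent to $\langle p_k,u_k-u_j\rangle\ge\psi_k-\psi_j$. By (10), with all sums absolutely convergent,
$$\langle P,MU\rangle=\sum_{n\ne0}\mu_n\rho^n\sum_k\rho^{-2k}\langle p_k,u_k-u_{k-n}\rangle\ge\sum_{n\ne0}\mu_n(\rho^n-\rho^{-n})\sum_k\rho^{-2k}\psi_k=0 .$$
Averaging the two expressions in (10) also gives $\mu_0\ge\sum_{n\ne0}\mu_n$. Consequently
$$\langle P,MX\rangle\ge\langle P,MP\rangle\ge\tfrac\rho2\|(1-z)P\|^2.\tag{11}$$

**An a priori bound.** We have $M\Gamma=zB$, where $B=(1-\rho z^{-1})^d(1-\rho z)^{-d}$. On the unit circle, $|B|=1$ and $|\arg B|\le\pi d$. Since $\|V-P\|\le\alpha'\|P\|$, we get $\langle P,BV\rangle\ge\delta\|P\|^2$. Thus
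$$\langle P,zBV\rangle\ge\delta\|P\|^2-2\|(1-z)P\|\,\|P\| .$$
Insert (9) into (11) and use $\|M\|\le3$:
$$\theta\delta\|P\|^2\le3\|P\|\|Y\|+2\theta\|(1-z)P\|\|P\|-\tfrac\rho2\|(1-z)P\|^2\le3\|P\|\|Y\|+\frac{2\theta^2}\rho\|P\|^2 .$$
As $2\theta/\rho\le\delta/2$, this gives $\theta\|P\|\le6\|Y\|/\delta$. So every solution in $\ell^2$ satisfies
$$\|X\|\le C_*\|Y\|,\qquad C_*=1+12\|\Gamma\|/\delta.\tag{12}$$

**Removing the assumption $X\in\ell^2$.** Call $\theta$ *good* if the solution lies in $\ell^2$ for every $Y$. The value 0 is good.

Let $\theta$ be good and $|\theta'-\theta|\le1/(4C_*\|\Gamma\|)$. A solution for $\theta'$ solves the equation for $\theta$ with input $Y-(\theta'-\theta)\Gamma V$. Truncate that input at time $N$, and write $\|\cdot\|_N$ for the norm over times at most $N$. Causality and (12) give
$$\|X\|_N\le C_*\|Y\|+\tfrac12\|X\|_N .$$
So $\theta'$ is good. After finitely many such steps, $\gamma/\rho$ is good.

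Finally, $\|\Gamma\|=(1-\rho)^{-1-d}=O(\kappa)$ and $\rho\le\exp(-\frac12(\gamma m')^{1/(1+d)})$. Since $\|x_k\|\le\rho^k\|X\|$, the theorem follows from (12) and the bound on $\|Y\|$. ∎

## 4. Proof of Theorem 3 and the Corollary

Let $\Psi$ map $\{|w|>1\}$ conformally onto $\mathbb C\setminus K$, with $\Psi(\infty)=\infty$. Rotate it so that $\Psi(1/\rho_*)=0$. By symmetry, its Laurent coefficients are real. The standard facts from potential theory used below can be found in [17].

**(a)** We combine a classical conformal-mapping iteration [15] with a small-gain argument. The function $A(z)=z\Psi(1/(\rho_*z))=\sum_ja_jz^j$ is analytic for $|z|<1/\rho_*$, with $a_0\ne0$ and $A(1)=0$. Define $x_{k+1}$ by
$$\sum_{j=0}^ka_j(x_{k+1-j}-x_0)=\tilde\nabla f(x_k).$$
Take $x^*=0$, and write $\tilde\nabla f(x_k)=Qx_k+e_k$. The generating functions satisfy
$$\big(A(z)I-zQ\big)x(z)=\frac{A(z)}{1-z}x_0+z\,e(z).$$
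For $0<|z|\le1/\rho$ we have $A(z)/z\notin K$. So $A(z)-z\lambda$ does not vanish for $|z|\le1/\rho$ and $\lambda\in[m,L]$. By compactness, on this set
$$\Big|\frac{\alpha\lambda z}{A(z)-z\lambda}\Big|\le\vartheta<1 .$$
Use the norm $\|x\|_N^2=\sum_{k\le N}\rho^{-2k}\|x_k\|^2$. Diagonalizing $Q$ and applying Parseval's identity and causality,
$$\|Qx\|_N\le C\|x_0\|+(\vartheta/\alpha)\|e\|_N\le C\|x_0\|+\vartheta\|Qx\|_N .$$
This bounds $\|Qx\|_N$ uniformly in $N$ and proves (a).

**(b)** We use normal matrices, as in [8], and hide them by a random rotation, as in [16].

Let $\omega$ be harmonic measure on $\partial K$ seen from 0. Let $P$ be a real polynomial of degree at most $N$ with $P(0)=1$. The function $P(\Psi(w))/w^N$ is analytic on $|w|>1$, including at infinity, and equals $\rho_*^N$ at $w=1/\rho_*$. Hence $\int|P|^2d\omega\ge\rho_*^{2N}$.

By Carathéodory's theorem, replace $\omega$ by atoms $\zeta_i\in K$ with weights $\omega_i$ and the same moments $\int\zeta^j\bar\zeta^k$ for $j,k\le N$. Choose $\lambda_i\in[m,L]$ with $|\zeta_i-\lambda_i|\le\alpha\lambda_i$, and move each $\zeta_i$ slightly toward $\lambda_i$. The moment matrix is positive definite. So by continuity we can arrange, for some $\alpha'<\alpha$ and all such $P$,
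$$|\zeta_i-\lambda_i|\le\alpha'\lambda_i,\qquad\sum_i\omega_i|P(\zeta_i)|^2\ge(0.9\rho_*^N)^2 .$$

View $B=\operatorname{diag}(\zeta_i)$ and $Q=\operatorname{diag}(\lambda_i)$ as real operators on $\mathbb C^r=\mathbb R^n$, and let $u^*=(\sqrt{\omega_i})_i$. Choose orthonormal coordinates so that, for $k\le N$, the first $k$ axes span $E_k=\operatorname{span}(Bu^*,\dots,B^ku^*)$. Then $\|u^*\|=1$ and $\operatorname{dist}(u^*,E_N)\ge0.9\rho_*^N$.

Let $U\in\mathbb R^{D\times n}$ be a uniformly random isometry. Let $f$ have Hessian $mI+U(Q-mI)U^\top$ and minimizer $x^*=Uu^*$, and let the starting point be 0. With $u=U^\top x$, the map
$$x\mapsto mx+U\big((B-mI)u-Bu^*\big)\tag{13}$$
is an $\alpha'$-oracle.

Let $[u]$ be $u$ with all coordinates of size at most $\epsilon\|x\|$ set to zero. If $[u]\in E_N$, our oracle returns (13) with $[u]$ in place of $u$. Otherwise it returns $\nabla f(x)$. When $[u]\in E_N$ and $\epsilon$ is small,
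$$\|x-x^*\|\ge\max\big(0.9\rho_*^N-\sqrt n\,\epsilon\|x\|,\ \|x\|-1\big)\ge\tfrac14\rho_*^N\max(2,\|x\|).\tag{14}$$
The rounding adds an error of at most $2L\sqrt n\,\epsilon\|x\|$. By (14), this is at most $(\alpha-\alpha')\|\nabla f(x)\|$ for a small $\epsilon$ independent of $D$. So we have an $\alpha$-oracle.

Write $x_0,\dots,x_{N-1}$ for the queries and $x_N$ for the output. Consider an ideal run, in which $x_j$ is answered by (13) with $u$ replaced by the projection of $[u]$ onto $E_j$. This answer uses only the first $j+1$ columns of $U$. Hence $x_j$ depends only on the first $j$ columns and the algorithm's coins.

Given these, each later column is uniform on the unit sphere of a space of dimension $D-j$. By Chebyshev's inequality, $[U^\top x_j]\in E_j$ for all $j\le N$, except with probability at most $n(N+1)/(\epsilon^2(D-N))$. This is below $0.1$ for large $D$. On the good event the ideal and true runs coincide, and (14) applies to $x_N$. Averaging over $U$ gives a fixed instance.

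**(c)** Put $\theta=\arcsin\alpha$. The left inequality is trivial if $\kappa=1$. Otherwise, following [8], consider the symmetric circular lens with vertices $m,L$ and half-angle $\theta$. For $\zeta$ in the lens, $\lambda=|\zeta|^2/\operatorname{Re}\zeta$ lies in $[m,L]$, and $|\zeta-\lambda|=\lambda|\sin\arg\zeta|\le\alpha\lambda$. So the lens lies in $K$.

The map $((\zeta-m)/(\zeta-L))^\nu$ sends the exterior of the lens to the right half-plane, with $\infty\mapsto1$ and $0\mapsto\kappa^{-\nu}$. Monotonicity of Green functions gives the left inequality.

For the right inequality, put $a=(1-\alpha)m$ and $b=(1+\alpha)L$. Then $K\subset\{a\le|\zeta|\le b,\ |\arg\zeta|\le\theta\}$. Harnack's inequality in each variable gives $G(0,\infty)\ge\frac19G(-a/2,-2b)$. The map $(-\zeta)^\nu$ sends the complement of the sector $|\arg\zeta|\le\theta$ to the right half-plane. So, with $x=(a/(4b))^\nu$,
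$$G(0,\infty)\ge\frac19\log\frac{1+x}{1-x}\ge\frac{2x}9\ge\frac{1-\alpha}{36}\kappa^{-\nu}.\qquad∎$$

**Proof of the Corollary.** Let $N=\lceil4C\sqrt\kappa\log(1/\varepsilon)\rceil$. By Markov's inequality, with probability at least $1/2$ the algorithm stops within $N$ calls and has $\|x-x^*\|^2\le4\kappa\varepsilon\|x_0-x^*\|^2$. Part (b), applied to the algorithm truncated at $N$ calls, forces $\rho_*^{2N}\le16\kappa\varepsilon$.

Letting $\varepsilon\to0$ gives $8C\sqrt\kappa\log(1/\rho_*)\ge1$. By (c), $\log(1/\rho_*)\le3\kappa^{-\nu}$ for $\kappa\ge4$, so $\kappa^{\nu-1/2}\le24C$. Finally, $\nu-\frac12\ge\alpha/(2\pi)$. ∎

## 5. Proof of Theorem 4

The eigendirections decouple, so take $f(y)=\lambda y^2/2$ in one dimension. Let $H=(H_{kj})_{0\le j,k\le N}$, a strictly lower triangular matrix. The noiseless iterates are $y_0P(\lambda)$, where $P(\lambda)=(I+\lambda H)^{-1}\mathbf 1$. Each entry $P_k$ is a polynomial with $P_k(0)=1$.

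At $\lambda=m$, the total variance of $y_0,\dots,y_N$ is $\sigma^2V_N$, where
$$V_N=\|R\|_F^2,\qquad R=(I+mH)^{-1}H .$$
For complex $\zeta$ we have $P(m+\zeta)=(I+\zeta R)^{-1}P(m)$.

The matrix $I+\zeta R$ has determinant 1 and squared Frobenius norm $N+1+|\zeta|^2V_N$. If $s_0\ge\dots\ge s_N$ are its singular values, we obtain Carleman's resolvent bound
$$\|(I+\zeta R)^{-1}\|^2=\prod_{i<N}s_i^2\le\exp\sum_{i<N}(s_i^2-1)\le\exp\big(1+|\zeta|^2V_N\big).$$
By the convergence assumption, $\|P(m)\|$ is bounded uniformly in $N$. Hence
$$\log|P_N|\le2m^2V_N+O(1)\quad\text{on the disc }|\lambda-m|\le2m,$$
$$\log|P_N|\le N(\log\rho+o(1))\quad\text{on the radius }[m,3m].$$

Slit the disc along this radius. A square-root map to a half-disc shows that the harmonic measure of the circle, seen from $\lambda=0$, is $\omega=\frac4\pi\arctan(2^{-1/2})<\frac45$. Since $\log|P_N|$ is subharmonic,
$$0=\log|P_N(0)|\le\omega\big(2m^2V_N+O(1)\big)+(1-\omega)N\big(\log\rho+o(1)\big).$$
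Therefore
$$\liminf_{N\to\infty}\frac{V_N}N\ge\frac{\log(1/\rho)}{8m^2}\ge\frac{\kappa^2}{8L^2T_s}.$$
Summing over the $r$ eigendirections proves the theorem. ∎

## 6. What remains open

For general $f$, the threshold for full acceleration lies between $1/\log^5\kappa$ and $1/\log\kappa$, up to constants. We do not know the exact power, or whether randomization is needed. For fixed $\alpha$, the optimal exponent of $\kappa$ lies between $\pi/(\pi+2\arccos\alpha)$ and $\pi/(\pi+\arccos\alpha)$. On quadratics, Theorem 3 settles both the threshold and the exponent for the asymptotic rate.
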